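\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}

\def\ve{\varepsilon}
\def\pfi{\varphi}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\B{{\mathbb B}}
\def\Sec{{\mathcal S}}
\def\Low{{\mathcal L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\vol}{vol}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}\par\nopagebreak\noindent}

\begin{document}

\title{Smooth Hopfions on closed 3-manifolds and their cores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study regularity and knotting of Hopfions, the solitons of the Faddeev model, on closed oriented Riemannian $3$-manifolds. For every metric and every homotopy class of maps into $S^2$ with non-zero primary invariant we prove that at small Skyrme coupling the class contains a smooth local minimizer of energy, and all absolute minimizers in its $2$-homotopy sector are smooth. For generic metrics their cores are closed braids around a shortest geodesic link. On $S^3$ we show that every link, with every non-zero Hopf invariant, is the core of smooth absolute minimizers for a suitable metric.

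The proofs use no symmetry of the minimizers and no monotonicity formula. We show that a map of low energy cannot concentrate on the Skyrme scale, and then solve an auxiliary elliptic system that replaces it by a more regular map of smaller energy.
\end{abstract}

\section*{Introduction}

Fields of the Faddeev model are maps $\psi$ from a $3$-manifold $M$ into the unit sphere $S^2$. Their static energy is
\begin{equation}\label{energy}
E_\ve(\psi)=\int_M|d\psi|^2+\ve^2|\psi^*\Omega|^2\;dm,
\end{equation}
where $\Omega$ is the area form of $S^2$. The coupling $\ve$ in the Skyrme term is a length, so decreasing it amounts to enlarging $M$. Stable solitons of this model are called {\it Hopfions}. In numerical simulations the preimages of points of $S^2$ form knots and links, the {\it cores} of the solitons \cite{FN,BS,Su}. Energy minimizers were constructed by Auckly and Kapitanski on closed manifolds \cite{AK1,AK2}, and by Lin and Yang on $\R^3$ for infinitely many Hopf invariants \cite{LY}. Koshkin extended the theory on closed manifolds to maps into homogeneous and symmetric spaces \cite{K}. All these constructions produce Sobolev maps that may be discontinuous. The paper \cite{K} closes with two problems: to prove that Hopfions are smooth, as was also conjectured in \cite{AK1}, and to find which links are their cores at different values of the Hopf invariant.

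General theory says little here. The integrand is polyconvex, but it grows quadratically on matrices of rank one and quartically on the rest. For related integrands one obtains smoothness almost everywhere \cite{FH}, and minimizers of polyconvex functionals can in fact be singular \cite{GT}. The two terms of \eqref{energy} scale in opposite ways, so stationarity gives no monotonicity formula. This obstacle is discussed by Rivi\`ere \cite{R}, who obtains smooth minimizers for a relaxed model in which an extra field screens the Skyrme term. For \eqref{energy} itself the smooth minimizers that we have found in the literature are explicit maps, notably the Hopf map on small round spheres \cite{Wa,GLZ}.

We prove full regularity at weak coupling on every closed oriented Riemannian $3$-manifold. Suppose that a homotopy class has non-zero {\it primary invariant}, i.e.\ the preimage of a regular value is not homologous to zero. Then for small $\ve$ the class contains a smooth local minimizer, and every absolute minimizer among the maps with this primary invariant is smooth (Theorem~\ref{T:smooth}). The latter are the minimizers in $2$-homotopy sectors constructed in \cite{AK1,K}. For generic metrics, and for all negatively curved ones, their cores are closed braids around a shortest geodesic link in the dual homology class (Theorem~\ref{T:core}). On $S^3$ the primary invariant vanishes and we let the metric vary instead. For any link and any $Q\neq0$ we construct a metric for which all absolute minimizers with Hopf invariant $Q$ are smooth and have this link as their core (Theorem~\ref{T:link}). Thus, the Hopf invariant by itself places no restriction on the core. We do not prove the smoothness conjecture for arbitrary coupling or on $\R^3$.

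Several ingredients are borrowed. The lower bound for energy by lengths of fibers is the coarea argument of Almgren, Browder and Lieb \cite{ABL}, and the test maps are closed versions of the dipoles in \cite{BCL}. Maps that attain the bound are horizontally conformal with geodesic fibers, i.e.\ they are harmonic morphisms \cite{BW}. Our Theorem~\ref{T:align} is a stability estimate for this equality case. Identifying a minimizer with a regular solution through a G\aa rding inequality is a known device for Dirichlet problems with small data \cite{Z,CK}. We apply it to a system that has the minimizer itself as the source term. Concentration on geodesics is familiar from the Abelian Higgs model \cite{PS}, where however a potential fixes the width of a vortex. The model \eqref{energy} has no potential, and keeping the width well above $\ve$ is our main difficulty. Degenerating metrics were used in \cite{EP} to prescribe nodal sets of eigenfunctions.

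Section~\ref{S1} relates energy to length and outlines the argument. In Section~\ref{S2} we show that fibers passing close to one another are almost parallel, and in Section~\ref{S3} we use this to exclude concentration. Section~\ref{S4} constructs the regular replacement of a map. The main results are proved in Sections~\ref{S5}--\ref{S7}, and we end with some open problems.

\section{Energy and length}\label{S1}

This section introduces the classes of maps that we work with and estimates their least energy. Throughout, $M$ is closed, connected and oriented, with a smooth metric. The letters $C,c$ denote positive constants, $\B_r$ is a ball of radius $r$, and $|\cdot|$ also denotes length, area or volume of a set.

For $\psi\in W^{1,2}(M,S^2)$ define the vector field $B=B_\psi$ by $\theta\wedge\psi^*\Omega=\theta(B)\,dm$ for all $1$-forms $\theta$. If $\lambda_1\geq\lambda_2$ are the singular values of $d\psi$ then $|d\psi|^2=\lambda_1^2+\lambda_2^2$ and $|B|=\lambda_1\lambda_2$. Hence for $|\theta|\leq1$ the {\it tilt}
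$$
T_\theta:=|d\psi|^2-2\theta(B)
$$
is non-negative. When $\psi$ is smooth and $y$ is a regular value, the fiber $\Gamma_y:=\psi^{-1}(y)$ is a link oriented by $\tau=B/|B|$. Its class in $H_1(M,\Z)$ is Poincar\'e dual to the pullback of the generator of $H^2(S^2,\Z)$. We refer to either class as the primary invariant.

\begin{definition}[$2$-homotopy sector, \cite{K}]
Let $\pfi:M\to S^2$ be smooth. The sector $\Sec_\pfi$ consists of all finite energy maps $\psi=u\pfi$, where $u\in W^{1,2}(M,SU_2)$ acts on $S^2$ by rotations.
\end{definition}

We need two facts about sectors. Every $C^1$ map with the same primary invariant as $\pfi$ belongs to $\Sec_\pfi$ \cite{AK1}. Also, smooth maps are dense in $W^{1,2}(M,SU_2)$ \cite{HL}, so every $\psi\in\Sec_\pfi$ is a strong $W^{1,2}$ limit of smooth maps $\psi_n\in\Sec_\pfi$. Then $B_{\psi_n}\to B_\psi$ in $L^1$, and in particular $\psi^*\Omega$ is closed. We never need convergence of the Skyrme term.

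If the primary invariant is zero the minimizers in $\Sec_\pfi$ are constant. Until Section~\ref{S7} we fix $\pfi$ with primary invariant $\alpha\neq0$ in $H_1(M,\Z)$. Let $L>0$ be the least length of an integral $1$-cycle in the class $\alpha$. A {\it shortest cycle} has the form $\sum k_i\gamma_i$ with $k_i\geq1$ and disjoint simple closed geodesics $\gamma_i$. Indeed, two strands that meet with different tangents could be reconnected and shortened.

Set $X=X(\psi):=\int_M|d\psi|^2dm-8\pi L$, and for smooth $\psi\in\Sec_\pfi$ let $s(y):=|\Gamma_y|-L\geq0$. The coarea formula $\int_Mf|B|\,dm=\int_{S^2}\int_{\Gamma_y}f\,dy$ gives
\begin{equation}\label{excess}
X=\int_M(\lambda_1-\lambda_2)^2dm+2\int_{S^2}s(y)\,dy.
\end{equation}
By approximation $X\geq0$ on all of $\Sec_\pfi$. The next lemma shows that this bound is almost attained in every homotopy class.

\begin{lemma}\label{L:test}
There is $K$ such that for all small $\ve$ some smooth map $\psi$ homotopic to $\pfi$ satisfies $|d\psi|\leq\ve^{-2/3}$ and
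\begin{equation}\label{low}
E_\ve(\psi)\leq8\pi L+K\ve|\log\ve|^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Take a shortest cycle $\sum k_i\gamma_i$. An oriented orthonormal frame of the normal bundle gives coordinates $(\xi,z)\in\C\times\R/|\gamma_i|\Z$ in a tube around $\gamma_i$. Since $\gamma_i$ is a geodesic, every map satisfies there
$$
|d\psi|^2dm\leq\big((1+C|\xi|^2)|\nabla_\xi\psi|^2+C|\partial_z\psi|^2\big)\,d\xi\,dz.
$$
Identify $S^2$ with $\C\cup\{\infty\}$. Set $\psi=0$ outside of the tubes, and in the $i$-th tube set
$$
\psi=\chi(\xi)\sum_{j=1}^{k_i}\frac{\rho\,c_{ij}(z)}{\xi-j\rho}.
$$
Here $\chi$ is a fixed cutoff equal to $1$ near $0$, the $c_{ij}$ are smooth with $|c_{ij}|=1$, and $\rho$ is small. The fiber over $\infty$ represents $\alpha$. The winding number of $c_{11}$ changes the framing of one of its components by an arbitrary integer. By Pontrjagin's classification \cite{Pn} we can choose it so that $\psi$ is homotopic to $\pfi$.

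We have $|\nabla_\xi\psi|\leq C\rho/(\rho^2+|\xi|^2)$ and $|\partial_z\psi|\leq C\rho/(\rho+|\xi|)$. Each slice $z=\mathrm{const}$ is mapped with degree $k_i$, holomorphically where $\chi=1$, so its Dirichlet energy is $8\pi k_i+O(\rho^2)$. Therefore $E_\ve(\psi)\leq8\pi L+C\rho^2|\log\rho|+C\ve^2\rho^{-2}$, and we take $\rho^2=\ve|\log\ve|^{-1/2}$.
\end{proof}

\begin{definition}[Low energy maps]
With this $K$, let $\Low=\Low(\ve)$ be the set of all $\psi\in\Sec_\pfi$ that satisfy \eqref{low}.
\end{definition}

Here is an informal outline of what follows. A low energy map resembles a tube of variable width $\rho(z)$. Its energy exceeds $8\pi L$ by at least a multiple of
$$
\int\rho'^2+\frac{\ve^2}{\rho^2}\,dz\ \geq\ 2\ve\int|(\log\rho)'|\,dz.
$$
The typical width is close to $\sqrt\ve$. Pinching the tube down to $\ve$ would cost $c\,\ve|\log\ve|$, which is more than \eqref{low} allows. On scales between $\ve$ and the width, the map has small oscillation and the Skyrme term is a perturbation. To justify this picture we first have to show that the tube has a direction.

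\section{Alignment of fibers}\label{S2}

By \eqref{excess} most fibers are almost shortest cycles. For a general metric there may be continuous families of shortest cycles that cross, as on the round $\R P^3$. In this section we show that conformality still forces the fibers near a given point to be almost parallel. Constants depend only on $M$ and $\alpha$. We start with a single fiber.

\begin{lemma}\label{L:fiber}
Let $\Gamma$ be a link of length $L+s$ in the class $\alpha$, let $x\in M$, and let $0<d\leq R$ with $R$ small. In normal coordinates at $x$ there is a unit vector $e$ such that for $r\leq R$
\begin{equation}\label{fiber1}
|\Gamma\cap\B_r|\leq C(r+s),\qquad\int_{\Gamma\cap\B_r}|\tau-e|^2\leq C(rR+s).
\end{equation}
If $s\leq R^2$ there are also at most $C$ straight lines $\ell_j$ with direction $e$ such that
\begin{equation}\label{fiber2}
\Big|\int_\Gamma f-\sum_j\int_{\ell_j}f\Big|+\Big|\int_\Gamma f\tau-\sum_j\int_{\ell_j}fe\Big|\leq CR^{5/4}\|f(R\,\cdot)\|_{C^{1/2}}
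\end{equation}
for all $f$ supported in $\B_R$. One of these lines meets $\B_d$ if $|\Gamma\cap\B_d|>s$.
\end{lemma}
\begin{proof}
Fix $l$ much smaller than the convexity radius. We may assume $s,R\ll l$, because \eqref{fiber1} is trivial when $s$ is bounded below. Call a component {\it short} if its length is less than $10l$, and {\it long} otherwise. Short components are nullhomologous, so their total length is at most $s$. An arc of length at most $2l$ can be replaced by its geodesic chord, so it is longer than the chord by at most $s$.

On the long components choose a maximal set of points $p_j\in\B_R$ that are more than $2l$ apart along $\Gamma$, with $p_1\in\B_d$ if possible. Let $c_j$ be the arc of length $2l$ centered at $p_j$, running from $a_j$ to $b_j$. These arcs are disjoint, so there are at most $C$ of them. Every point of $\B_R$ on a long component is within arclength $2l$, hence within $2R+s$, of some $p_j$. Also $|c_j\cap\B_r|\leq2r+s$. This proves the first inequality.

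For $f_j=\dist(a_j,\cdot)$ we have
$$
\int_{c_j}|\tau-\nabla f_j|^2=2\big(2l-\dist(a_j,b_j)\big)\leq2s.
$$
Put $e_j=\nabla f_j(x)$, so that $|\nabla f_j-e_j|\leq Cr$ on $\B_r$. Replacing $c_i,c_j$ by the geodesics from $a_i$ to $b_j$ and from $a_j$ to $b_i$ preserves the homology class. Neither of them is longer than $2l+2R$, so each has length at least $2l-2R-s$. The same lower bound holds for $i=j$. The broken geodesic $a_i\,x\,b_j$ has length at most $2l+2R$ and sides comparable to $l$. Therefore it turns at $x$ by an angle $O(\sqrt{R+s})$, and $|e_i-e_j|^2\leq C(R+s)$. This gives the second inequality with $e=e_1$. If there are no points $p_j$ any $e$ will do.

For $s\leq R^2$ the same estimates give $\int|\tau-e|\leq CR^{3/2}$ over the part of $c_j$ within arclength $4R$ of $p_j$. So this part stays within $CR^{3/2}$ of the line $\ell_j=p_j+\R e$, both being parametrized by arclength from $p_j$. This implies \eqref{fiber2}. If $|\Gamma\cap\B_d|>s$ then a long component meets $\B_d$, and $p_1\in\B_d$.
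\end{proof}

\begin{theorem}\label{T:align}
Let $\psi\in\Sec_\pfi$, $x\in M$ and $X(\psi)<d$ with $d$ small. There are oriented normal coordinates $(\xi_1,\xi_2,z)$ at $x$ in which
\begin{equation}\label{align}
\int_{\B_d}\big(|\nabla\psi|^2-2b\big)\,d\xi\,dz\leq C\big(X+d^{161/160}\big),
\end{equation}
where $b:=\psi^*\Omega(\partial_{\xi_1},\partial_{\xi_2})$ and the gradient is Euclidean.
\end{theorem}
\begin{proof}
Both sides are continuous in $W^{1,2}$ and the set of frames is compact, so we may assume that $\psi$ is smooth. Define $t$ by $d=t^{160}$, and set $R=t^{40}$, $\Lambda=t^{-13}$.

\step{Two families of fibers}
Call a regular value $y$ {\it active} if $s(y)\leq R^2$ and $|\Gamma_y\cap\B_d|>s(y)$. For active $y$ choose a direction $e_y$ and lines $\ell_j(y)$ by Lemma~\ref{L:fiber}. This can be done measurably, since fibers vary smoothly near a regular value. Divide the active values into at most $Ct^{-2}$ families, in each of which $e_y$ is within $t$ of a fixed unit vector. Call a family {\it large} if its area is at least $t^3$. We claim that the vectors $e,e'$ of any two large families $Y,Y'$ satisfy
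\begin{equation}\label{claim}
1-e\cdot e'\leq Ct.
\end{equation}
Assuming this, direct the $z$-axis along the vector $e$ of a large family, or arbitrarily if there is none. The values in small families and those with $s(y)>R^2$ have total area at most $Ct+X/R^2\leq Ct$. Every other value either lies in a large family or has $|\Gamma_y\cap\B_d|\leq s(y)$. So by \eqref{excess} and \eqref{fiber1}
$$
\int_{S^2}\int_{\Gamma_y\cap\B_d}|\tau-e|^2\,dy\leq C(X+td),\qquad\int_{\B_d}|d\psi|^2\leq Cd.
$$
The metric is Euclidean up to $O(d^2)$ in $\B_d$. Now \eqref{align} follows from the coarea formula and the Euclidean identity $|\nabla\psi|^2-2b=(\lambda_1-\lambda_2)^2+|B|\,|\tau-e|^2$. It remains to prove \eqref{claim}.

\step{An almost null form}
Let $w=1_Y/|Y|-1_{Y'}/|Y'|$ and solve $\Delta G=2\pi w$ on $S^2$, so that $\|dG\|^2_{W^{1,2}}\leq Ct^{-3}$. By Lipschitz truncation \cite{EG} the form $dG$ agrees with a form of $W^{1,\infty}$ norm at most $C\Lambda$ off a set of area $Ct^{-3}\Lambda^{-2}$. Smoothing it we obtain a real $1$-form $\beta$ with
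$$
\|\beta\|_{C^1}\leq C\Lambda,\qquad\|\beta\|_{L^2}^2\leq Ct^{-3},\qquad\|\beta-dG\|_{W^{1,1}}\leq Ct^{10}.
$$
Set $h=\dv\beta-i\curl\beta$ and $a=\psi^*(\beta+i*\beta)$. Then $\|h-2\pi w\|_{L^1}\leq Ct^{10}$ and
\begin{equation}\label{curl}
da=i\,h(\psi)\,\psi^*\Omega.
\end{equation}
We extend inner products complex bilinearly. The form $\beta+i*\beta$ is null, so $|\langle a,a\rangle|\leq C\Lambda^2(\lambda_1^2-\lambda_2^2)$. By \eqref{excess} the integral of $\lambda_1^2-\lambda_2^2$ is at most $C\sqrt X$. Using also the coarea formula and \eqref{fiber1} we get
\begin{equation}\label{null}
\int_M|\langle a,a\rangle|\leq C\Lambda^2\sqrt X,\qquad\int_{\B_R}|a|^2\leq C(Rt^{-3}+\Lambda^2X).
\end{equation}

To find the divergence of $a$ let $f$ be smooth and $V=f\beta^\sharp(\psi)$. For every real $\sigma$ the map $(\psi+\sigma V)/|\psi+\sigma V|$ is homotopic to $\psi$. Since $|\psi+\sigma V|\geq1$, its Dirichlet energy is at most that of $\psi+\sigma V$. It is also at least $8\pi L$, so $|\int\langle d\psi,dV\rangle|\leq\sqrt X\|dV\|_{L^2}$. In an orthonormal frame
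$$
\langle d\psi,dV\rangle=\langle\psi^*\beta,df\rangle+f\sum_i\nabla\beta(\partial_i\psi,\partial_i\psi),
$$
and the sum differs from $|B|(\dv\beta)(\psi)$ by at most $C\Lambda(\lambda_1^2-\lambda_2^2)$. The same holds for $*\beta$, whose divergence is $-\curl\beta$. Therefore
\begin{equation}\label{div}
\Big|\int_M\langle a,df\rangle+f\,h(\psi)|B|\;dm\Big|\leq C\Lambda\sqrt X\big(\|f\|_{L^\infty}+\|df\|_{L^2}\big).
\end{equation}

\step{Comparison with straight lines}
Rescale $\B_R$ to the Euclidean unit ball, keeping the notation for the form $a$ and for the lines. To an oriented line $\ell$ through $p$ assign $n_\ell=e_1+ie_2$, where $e_1,e_2$ is an oriented orthonormal basis of its normal plane. Put $\zeta_\ell(q)=n_\ell\cdot(q-p)$. The field $n_\ell/\zeta_\ell=\nabla\log\zeta_\ell$ has divergence $2\pi\delta_\ell$ and curl $2\pi i\,\tau\delta_\ell$, where $\delta_\ell$ is the length measure on $\ell$. Define
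$$
a_0=\int\frac{n_\ell}{\zeta_\ell}\,d(\nu-\nu')(\ell).
$$
Here $\nu$ is the average over $y\in Y$ of the counting measure on the set of lines $\{\ell_j(y)\}$, and $\nu'$ is defined in the same way from $Y'$.

We compare $a$ with $a_0$ by testing against functions in the unit ball of $W^{1,6}_0(\B_1)\subset C^{1/2}$. Write the sources in \eqref{curl} and \eqref{div} by the coarea formula. After rescaling the errors are bounded by constant multiples of the following:
\begin{itemize}
\item $\Lambda\sqrt X/R$ from \eqref{div};
\item $R^2t^{-3/2}$ from passing to the Euclidean metric, by \eqref{null};
\item $t^{10}+\Lambda X/R$ from replacing $h$ with $2\pi w$, by \eqref{fiber1};
\item $R^{1/4}$ from replacing fibers with lines, by \eqref{fiber2}.
\end{itemize}
Each of them is $O(t^{10})$. Thus the divergence and the curl of $a-a_0$ are $O(t^{10})$ in $W^{-1,6/5}(\B_1)$. Apply the Calder\'on-Zygmund inequality to $\Delta=\nabla\dv-\curl\curl$. It shows that $a-a_0$ is the sum of a field that is $O(t^{10})$ in $L^{6/5}$ and a field harmonic in $\B_1$. The harmonic one is $O(t^{-3/2})$ in $L^1$ by \eqref{null}, hence also pointwise on $\B_{1/2}$. In addition, \eqref{null} gives $\int_{\B_1}|a\cdot a|\leq Ct^{10}$. Consequently, for $r$ comparable to $t^3$
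\begin{equation}\label{close}
\frac1{|\B_r|}\int_{\B_r}r|a-a_0|+r^2|a\cdot a|\leq Ct.
\end{equation}

\step{The angle}
Fix null vectors $n,n'$ corresponding to $e,e'$. Choose $n_\ell$ within $Ct$ of $n$ for the lines of $\nu$, and within $Ct$ of $n'$ for those of $\nu'$. Let $P=\int\zeta_\ell^{-1}d\nu$ and $P'=\int\zeta_\ell^{-1}d\nu'$. Both measures have mass at most $C$, and the mean of $r/|\zeta_\ell|$ over $\B_r$ is bounded uniformly in $\ell$. So $r|P|$ and $r|P'|$ have mean $O(1)$, and $r|a_0-Pn+P'n'|$ has mean $O(t)$.

Let $A$ be a large constant. Among the radii $r=t^3A^{-3j}$, $0\leq j\leq CA$, there is one for which the lines at a distance between $r/A$ and $Ar$ from the origin have $(\nu+\nu')$-mass at most $1/A$. Let $\mu$ be the $\nu$-mass of the lines closer than $r/A$. For small $t$ we have $\mu\geq1$, because every $y\in Y$ has a line within $d/R=t^{120}$ of the origin. Lines farther than $Ar$ contribute $O(1/A)$ to $rP$ on $\B_r$. Moreover, $1/\zeta_\ell$ depends continuously on $(p,n_\ell)$ in $L^1_{\rm loc}$. Hence the mean of $r|P(q)-\mu/(n\cdot q)|$ over $\B_r$ is less than $1/20$ once $A$ is fixed large and $t$ is small. Since $|n\cdot q|\leq r$, we get $r|P|\geq1/2$ on nine tenths of $\B_r$. The same holds for $P'$.

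By \eqref{close} and Chebyshev's inequality there is a point of $\B_r$ where
$$
\tfrac12\leq r|P|,\,r|P'|\leq C,\qquad r|a-Pn+P'n'|\leq Ct,\qquad r^2|a\cdot a|\leq Ct.
$$
But $(Pn-P'n')\cdot(Pn-P'n')=-2PP'\,n\cdot n'$ and $|n\cdot n'|=1-e\cdot e'$. This proves \eqref{claim}.
\end{proof}

\section{Absence of concentration}\label{S3}

We can now make the pinching argument rigorous. From here on we write
$$
r:=\ve^{0.999},\qquad X_\ve:=\ve|\log\ve|^{1/2}.
$$

\begin{lemma}\label{L:width}
Given $\eta>0$, for all small $\ve$ every $\psi\in\Low$ satisfies
$$
\int_{\B_r(x)}|d\psi|^2dm\leq\eta^2r\qquad\text{for all }x\in M.
$$
\end{lemma}
\begin{proof}
Use the coordinates of Theorem~\ref{T:align} with $d=\ve^{0.995}$, and note that $d^{161/160}\leq\ve$. Let $T(z)$ be the integral of $|\nabla\psi|^2-2b$ over the slice of $\B_d$ at height $z$. This integrand is at least $|\partial_z\psi|^2$. Since $X\geq0$, \eqref{low} and \eqref{align} give
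\begin{equation}\label{budget}
\int T(z)\,dz+\ve^2\int_{\B_d}b^2\leq CX_\ve.
\end{equation}
Let $0\leq\chi\leq1$ be a cutoff on $\R^2$ equal to $1$ on the unit disc. For $r\leq\rho\leq\rho_1:=\ve^{0.998}$ and $|z|\leq d/2$ consider the flux
$$
I_\rho(z)=\int\chi^2(\xi/\rho)\,b(\xi,z)\,d\xi.
$$
We have $\int\chi^2(\xi/\rho)|\nabla\psi|^2d\xi\leq2I_\rho+T$. Closedness of $\psi^*\Omega$ means that $\partial_zb=\dv_\xi j$, where $|j|\leq|\partial_z\psi||\nabla\psi|$. Therefore $I_\rho$ has an absolutely continuous representative with
\begin{equation}\label{flux}
|I_\rho'|\leq\frac C\rho\,T^{1/2}(2I_\rho+T)^{1/2}.
\end{equation}

Suppose the claim fails at $x$. Then $\int_{\B_r}|\nabla\psi|^2\geq8\sigma r$ with $\sigma=\eta^2/16$. Since $X_\ve/r\to0$, each $I_\rho$ is at least $\sigma$ somewhere in $(-r,r)$. Put
$$
\varrho(z)=r+A\int_{-r}^zT^{1/2},
$$
where $A$ is a large constant depending on $\sigma$. We claim that $I_\rho(z)\geq\sigma/2$ whenever $r\leq z\leq d/2$ and $\varrho(z)\leq\rho\leq\rho_1$. Otherwise $I_\rho$ drops from $\sigma$ to $\sigma/2$ on a subinterval of $[-r,z]$ on which $I_\rho\leq\sigma$. By \eqref{flux} its variation there is at most $C\sqrt\sigma/A+CX_\ve/r$, which is less than $\sigma/2$.

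Note that $\varrho(r)\leq r+CA\sqrt{rX_\ve}\leq2r$. Let $z_1\leq d/2$ be the largest number with $\varrho(z_1)\leq\rho_1/2$. Apply the claim with dyadic $\rho\in[\varrho(z),2\varrho(z)]$. By the Cauchy-Schwarz inequality $\int b^2d\xi\geq c\sigma^2/\varrho(z)^2$ for a.e.\ $z\in[r,z_1]$. So \eqref{budget} yields
\begin{equation}\label{MM}
\int_r^{z_1}\varrho'^2+\frac{\ve^2}{\varrho^2}\,dz\leq C_\eta X_\ve.
\end{equation}
If $z_1=d/2$ the left side is at least $c\,\ve^2d/\rho_1^2=c\,\ve^{0.999}$. Otherwise $\varrho(z_1)=\rho_1/2$, and it is at least $2\ve\log(\rho_1/4r)\geq c\,\ve|\log\ve|$. Both contradict \eqref{MM} for small $\ve$.
\end{proof}

\section{Regular replacements}\label{S4}

For harmonic maps one would now glue a comparison map to $\psi$ inside a ball. With the Skyrme term this is delicate, because cutting off a map of rank one creates large minors. We avoid gluing by replacing $\psi$ on the whole manifold at once.

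Say that a family of closed $3$-manifolds has {\it bounded geometry} if the injectivity radii are bounded below, and the curvature and each of its derivatives are bounded uniformly. In the next lemma constants depend only on these bounds and on an upper bound for the coupling $\kappa$. In particular, they do not depend on the volume. We use the norms
$$
[f]_k:=\sup_x\|f\|_{W^{k,6}(\B_1(x))}.
$$
Fix a cover by small coordinate balls of a fixed radius and bounded overlap, with a partition of unity $\chi_i$ having bounded derivatives. Let $\bar\psi:=\sum\chi_i\psi_i$, where $\psi_i\in\R^3$ is the mean of $\psi$ over the $i$-th ball.

\begin{lemma}\label{L:replace}
Let $\psi:M\to S^2$ have finite energy and $\int_{\B_1(x)}|d\psi|^2\leq\eta^2$ for all $x$, with $\eta$ small. Then there is $v\in W^{2,6}(M,S^2)$ such that $\|v-\bar\psi\|_{L^\infty}+\|dv\|_{L^\infty}+[dv]_1\leq C\eta$ and
\begin{equation}\label{garding}
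E_\kappa(v)+\tfrac12\|\psi-v\|^2_{W^{1,2}}\leq E_\kappa(\psi).
\end{equation}
If $E_\kappa(\psi)\leq E_\kappa(v)$ then $\psi=v$ is a smooth critical point of $E_\kappa$, and $\|\psi\|_{C^k}\leq C_k$ for every $k$.
\end{lemma}
\begin{proof}
For $\R^3$-valued maps let $J(v)$ be the $2$-form with components $\partial_iv\times\partial_jv$. For maps into $S^2$ we have $|J(v)|=|B_v|$. The first variation of $\int|dv|^2+\kappa^2|J(v)|^2$ is $2(-\Delta v+\kappa^2S(v))$, where $S(v)$ is trilinear in $(dv,dv,\nabla dv)$.

We look for $v=Z/|Z|$, where $Z:M\to\R^3$ solves
\begin{equation}\label{aux}
(1-\Delta)Z=\psi-N(Z),\qquad N(Z):=2\langle d|Z|,dv\rangle+\kappa^2|Z|\,S(v).
\end{equation}
First note that $[(1-\Delta)^{-1}f]_2\leq C[f]_0$. Indeed, solve the Dirichlet problem with right side $\chi_if$ in a slightly larger ball, cut off outside of the support of $\chi_i$, and sum over $i$. Since $W^{2,6}\subset C^1$ the error is uniformly bounded by $C[f]_0$. The maximum principle and interior estimates then give the bound.

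By the Sobolev-Poincar\'e inequality $[\psi-\bar\psi]_0+\|d\bar\psi\|_{C^1}\leq C\eta$, and so $|\bar\psi|=1+O(\eta)$. In terms of $\zeta=Z-\bar\psi$ equation \eqref{aux} reads
$$
\zeta=(1-\Delta)^{-1}\big(\psi-\bar\psi+\Delta\bar\psi-N(\bar\psi+\zeta)\big).
$$
Every term of $N$ is at least quadratic in the derivatives of $Z$ and at most linear in the second ones. On a ball $[\zeta]_2\leq C_1\eta$ we therefore have $[N]_0=O(\eta^2)$, and $N$ has Lipschitz constant $O(\eta)$. For suitable $C_1$ and small $\eta$ the contraction principle gives a solution, and the bounds on $v$ follow.

Let $\top$ denote the projection to $T_vS^2$. Since $((1-\Delta)Z)^\top=-|Z|(\Delta v)^\top-2\langle d|Z|,dv\rangle$, equation \eqref{aux} implies
\begin{equation}\label{EL}
-\Delta v+\kappa^2S(v)=\frac{\psi^\top}{|Z|}+\lambda v,\qquad\lambda=|dv|^2+2\kappa^2|J(v)|^2=O(\eta^2).
\end{equation}
The normal component here is an identity valid for all maps into $S^2$. Put $w=\psi-v$. We have $|J(\psi)|^2\geq|J(v)|^2+2\langle J(v),J(\psi)-J(v)\rangle$. The difference $J(\psi)-J(v)$ is its linearization at $v$ plus $J(w)$, and $|J(w)|\leq|dw|^2$. Also $v\cdot w=-|w|^2/2$ and $\psi^\top\!\cdot w=|\psi^\top|^2=|w|^2-|w|^4/4$. Using \eqref{EL} and $|Z|\leq2$ we obtain
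$$
E_\kappa(\psi)-E_\kappa(v)\geq\int_M(1-C\eta^2)|dw|^2+|w|^2-\tfrac14|w|^4-\lambda|w|^2\;dm.
$$
On each ball of the cover $\int|w|^4\leq\|w\|_{L^6}^2\|w\|_{L^3}^2\leq C\eta^2\|w\|^2_{W^{1,2}}$. Summing over the balls gives \eqref{garding}.

If $E_\kappa(\psi)\leq E_\kappa(v)$ then $\psi=v\in W^{2,6}\subset C^{1,1/2}$ and $\psi^\top=0$. Now \eqref{EL} is the Euler-Lagrange system. Its leading coefficients are H\"older continuous and $O(\eta^2)$ close to those of the Laplacian. Iterated Schauder estimates complete the proof.
\end{proof}

To use $v$ as a competitor we need to know that it lies in the right sector.

\begin{lemma}\label{L:primary}
There is $c>0$ depending on $M$ such that smooth maps $\psi,v:M\to S^2$ have the same primary invariant whenever
\begin{equation}\label{prim}
\int_{\{\psi\cdot v\leq0\}}|B_\psi|+|d\psi||dv|+|dv|^2\;dm<c.
\end{equation}
\end{lemma}
\begin{proof}
Define $\Psi(x,\sigma)=-\sigma\psi(x)-v(x)$ on $M\times(0,2)$, and let $p\in\R^3$ be a regular value with $|p|<1/2$. The map $v_p=(v+p)/|v+p|$ is homotopic to $v$. The curve $\Psi^{-1}(p)$ projects onto the link $C_p=\{\psi=-v_p\}$, which lies in $\{\psi\cdot v<0\}$. This link is the transverse preimage of the antidiagonal of $S^2\times S^2$ under $(\psi,v_p)$. So up to sign it represents the difference of the primary invariants. By the coarea formula
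$$
\int_{|p|<1/2}|C_p|\,dp\leq\int_0^2\int_{\{\psi\cdot v<0\}}|J(\sigma\psi+v)|\,dm\,d\sigma,
$$
and this is bounded by a multiple of the integral in \eqref{prim}. For small $c$ some $C_p$ is shorter than the injectivity radius, hence nullhomologous.
\end{proof}

\section{Minimization and smoothness}\label{S5}

We are ready for our main result. The replacement lemma gives compactness as well as regularity, so no separate existence theorem is needed.

\begin{theorem}\label{T:smooth}
Let $M$ be a closed connected oriented Riemannian $3$-manifold and let $\pfi:M\to S^2$ have non-zero primary invariant. There is $\ve_0>0$ such that for $0<\ve<\ve_0$ the following hold.

\noindent{\rm(i)} The energy $E_\ve$ attains its minimum in the $2$-homotopy sector $\Sec_\pfi$, and every minimizer is smooth on all of $M$.

\noindent{\rm(ii)} There is a smooth critical point of $E_\ve$ homotopic to $\pfi$ that minimizes $E_\ve$ among all maps of $\Sec_\pfi$ sufficiently close to it in $L^2$.

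\noindent In both cases the energy is $8\pi L+O(\ve|\log\ve|^{1/2})$.
\end{theorem}
\begin{proof}
Let $\psi\in\Low$. Multiplying the metric by $r^{-2}$ turns $E_\ve$ into $rE_\kappa$ with $\kappa=\ve/r\leq1$. The rescaled manifolds have bounded geometry. By Lemma~\ref{L:width} we may apply Lemma~\ref{L:replace} with any fixed small $\eta$. In the original metric the replacement $v$ satisfies
$$
|dv|\leq C\eta/r,\qquad\|\psi-v\|_{L^2}^2\leq2r^2E_\ve(\psi)\leq Cr^2.
$$
So the set $\{\psi\cdot v\leq0\}$ has volume at most $Cr^2$. Since $\|B_\psi\|_{L^2}\leq C\sqrt{X_\ve}/\ve$, the integral in \eqref{prim} is at most
$$
C\big(r\sqrt{X_\ve}/\ve+\eta\big).
$$
This is less than $c$ if first $\eta$ and then $\ve$ are small. The inequality persists for smooth approximations of $\psi$ in $W^{1,2}$ and of $v$ in $C^1$, because the integrands converge in $L^1$. Thus $v\in\Sec_\pfi$ by Lemma~\ref{L:primary}, and $v\in\Low$ by \eqref{garding}.

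(i) By Lemma~\ref{L:test} minimizing over $\Sec_\pfi$ is the same as minimizing over $\Low$. Replacements of a minimizing sequence form a minimizing sequence bounded in $W^{2,6}$. A subsequence converges in $C^1$ to a minimizer. Any minimizer has energy at most that of its replacement, so it is smooth by Lemma~\ref{L:replace}.

(ii) For $\psi\in\Low$ the average $\bar\psi$ on the scale $r$ has length close to $1$. Let
$$
\Low_\pfi:=\{\psi\in\Low\mid\bar\psi/|\bar\psi|\text{ is homotopic to }\pfi\}.
$$
The map of Lemma~\ref{L:test} is uniformly close to its average, so $\Low_\pfi$ is not empty. The maps $\bar\psi$, $v$ and $\bar v$ are uniformly $O(\eta)$ close, so replacement preserves $\Low_\pfi$. As in (i), $E_\ve$ attains its minimum on $\Low_\pfi$, and every minimizer $\psi$ equals its replacement. Hence it is a smooth critical point homotopic to $\pfi$.

Suppose that $\psi'\in\Sec_\pfi$ has smaller energy. Then $\psi'\in\Low\setminus\Low_\pfi$. Averaging is continuous from $L^2$ to $C^0$, so $\psi'$ lies outside of a fixed $L^2$ neighborhood of $\psi$.
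\end{proof}

\section{Cores and geodesics}\label{S6}

Now that the Hopfions are smooth we can ask about their fibers. Away from a thin tube a Hopfion is typically close to a constant, and the fibers over nearby values say little about the soliton. We therefore discard a set of values of small area. The tool for this is the following case of Yomdin's theorem.

\begin{theorem*}[Quantitative Sard theorem, \cite{Y}]
Let $f$ be a map from a closed ball in $\R^3$ to $\R^3$ with bounded $C^k$ norm, and let $0<\delta\leq1$. Then $f(\{|df|\leq\delta\})$ is covered by $C\delta^{-3/k}$ balls of radius $\delta$, where $C$ depends only on $k$, the ball and the norm.
\end{theorem*}

\begin{lemma}\label{L:sard}
On a manifold of bounded geometry let $\psi$ and $\theta$, $|\theta|\leq1$, have bounded derivatives of every order. Then for each $\sigma\in(0,1)$
$$
\big|\psi(\{\theta(B)\leq0\})\big|\leq C_\sigma(\vol M)^\sigma\Big(\int_MT_\theta\,dm\Big)^{1-\sigma},
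$$
where $C_\sigma$ depends only on $\sigma$ and these bounds.
\end{lemma}
\begin{proof}
Cover $M$ by $O(\vol M)$ coordinate balls with bounded overlap, and let $\Theta_i\leq C$ be the integral of $T_\theta$ over the $i$-th one. By interpolation $T_\theta\leq\delta_i^2:=C\Theta_i^{k/(k+3)}$ on this ball. Where $\theta(B)\leq0$ we have $|d\psi|^2\leq T_\theta\leq\delta_i^2$. So the image of this part of the ball has area at most $C\delta_i^{2-3/k}$. For large $k$ this is at most $C\Theta_i^{1-\sigma}$, and we sum by H\"older's inequality.
\end{proof}

Every value outside of this image is regular, and $\theta(\tau)>0$ along its entire fiber. A link in a solid torus that is positively transverse to all meridian discs is a {\it closed braid}. A closed braid with one strand is isotopic to the central circle.

Recall that a closed geodesic is {\it non-degenerate} if it has no non-zero periodic normal Jacobi fields. All closed geodesics, including multiple covers, are non-degenerate in negative curvature and for generic metrics \cite{An}.

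\begin{theorem}\label{T:core}
Suppose that all closed geodesics of length at most $L$ are non-degenerate, and let $\delta>0$ be small. For all small $\ve$ let $\psi$ be any minimizer of $E_\ve$ on $\Sec_\pfi$ or on $\Low_\pfi$. Then there is a shortest cycle $\sum k_i\gamma_i$ in the class $\alpha$ with the following property. For all $y$ outside of a set of area $\delta$, the fiber $\psi^{-1}(y)$ consists of one closed braid with $k_i$ strands in the $\delta$-neighborhood of each $\gamma_i$. If all $k_i=1$ the fiber is isotopic to the geodesic link $\bigcup\gamma_i$.
\end{theorem}
\begin{proof}
By non-degeneracy there are finitely many shortest cycles $\Gamma^a$. In the $\delta$-tubes around the geodesics of $\Gamma^a$ let $z$ be the longitudinal coordinate, and put $\theta^a=\chi\,dz/|dz|$. Here $0\leq\chi\leq1$ is supported in the tubes and equals $1$ exactly on the geodesics.

\step{Stability of shortest cycles}
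We claim that every link $\Gamma$ in the class $\alpha$ of length $L+s$, with $s\leq s_0$ small, has a {\it type} $a$ with two properties. First, apart from components of total length at most $s$, it consists of curves that are $W^{1,2}$ close to closed geodesics with sum $\Gamma^a$. The distance tends to $0$ with $s_0$. Second,
\begin{equation}\label{stab}
\int_\Gamma\big(1-\theta^a(\tau)\big)\leq Cs.
\end{equation}
It suffices to verify this along a subsequence of any sequence with $s\to0$. Discard the short components as in Lemma~\ref{L:fiber}, and parametrize the long ones $c_{j,n}$ with constant speed. On a subsequence they converge uniformly to curves $c_j$ whose sum is in the class $\alpha$. Hence their lengths converge, the sum is some $\Gamma^a$, and the convergence is strong in $W^{1,2}$. Each $c_j$ is a local minimum of the energy of loops. By non-degeneracy the Hessian is positive definite transversally to shifts of the parameter. After a shift we get
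$$
\|c_{j,n}-c_j\|_{W^{1,2}}^2\leq C\big(|c_{j,n}|-|c_j|\big).
$$
The function $1-\theta^a$ is smooth and non-negative on the unit tangent bundle, so it vanishes to second order along $c_j$. Summing over $j$ gives \eqref{stab}.

\step{Most fibers have the same type}
Let $Y_a$ be the set of regular values with $s(y)\leq s_0$ and fiber of type $a$. The remaining values have area at most $CX$. For $a\neq b$ choose a geodesic that has different signed multiplicities in $\Gamma^a$ and $\Gamma^b$, and a point on it lying on no other geodesic of any shortest cycle. Near this point take $\beta=\chi_1(\xi)\chi_2(z)\,dz$, where $\chi_1=1$ near $0$ and $\int\chi_2=1$. The integrals of $\beta$ over $\Gamma^a$ and $\Gamma^b$ are distinct integers, and $d\beta$ is supported away from all shortest cycles.

By \eqref{stab} the length of $\Gamma_y$ in the support of $d\beta$ is at most $Cs(y)$, and this is trivially true for $s(y)>s_0$ as well. So by \eqref{excess} the Dirichlet energy of $\psi$ on this support is at most $CX$. Consider $F(y)=\int_{\Gamma_y}\beta$. For any $1$-form $\vartheta$ on $S^2$
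$$
\Big|\int_{S^2}F\,d\vartheta\Big|=\Big|\int_Md\beta\wedge\psi^*\vartheta\Big|\leq C\sqrt X\,\|\vartheta\|_{L^\infty}.
$$
Thus $F$ has total variation at most $C\sqrt X$. By the Sobolev inequality on $S^2$ it is within $C\sqrt X$ of a constant in $L^2$. For small $s_0$ its values on $Y_a$ and $Y_b$ differ by at least $1/2$, so one of these sets has area at most $CX$. It follows that $|S^2\setminus Y_a|\leq CX$ for some $a$. With \eqref{excess} and \eqref{stab} this gives $\int_MT_{\theta^a}\,dm\leq CX$.

\step{Transversality}
Multiply the metric by $r^{-2}$ and $\theta^a$ by $r^{-1}$. By Lemma~\ref{L:replace} all derivatives of $\psi$ are now bounded. The volume is $O(r^{-3})$ and the total tilt is $O(X_\ve/r)=O(\ve^{0.001}|\log\ve|^{1/2})$. By Lemma~\ref{L:sard} with $\sigma=10^{-4}$ the area of $\psi(\{\theta^a(B)\leq0\})$ tends to $0$ with $\ve$. For all other $y\in Y_a$ the fiber is a union of closed braids in the tubes of $\Gamma^a$. It has no components shorter than $s_0$ if $s_0$ is small, so its type determines the numbers of strands.
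\end{proof}

\section{Prescribed cores on the $3$-sphere}\label{S7}

On $S^3$ the only homotopy invariant is the Hopf invariant. For closed $2$-forms in $L^2$ define the symmetric pairing $\langle\!\langle\omega,\omega'\rangle\!\rangle=\int A\wedge\omega'$, where $dA=\omega$. It does not depend on the metric, and the Hopf invariant is
$$
H(\psi)=(4\pi)^{-2}\langle\!\langle\psi^*\Omega,\psi^*\Omega\rangle\!\rangle.
$$
By \cite{AK1,AK2} every finite energy map on $S^3$ lies in the sector of the constants, $H$ is an integer, and the energy attains its minimum among the maps with any given value of $H$.

\begin{theorem}\label{T:link}
Let $\mathcal K\subset S^3$ be a link, $Q\neq0$ an integer and $\ve,\delta>0$. There is a smooth metric on $S^3$ with the following property. Every minimizer $\psi$ of $E_\ve$ among finite energy maps with $H(\psi)=Q$ is smooth, and $\psi^{-1}(y)$ is isotopic to $\mathcal K$ as an unoriented link for all $y$ outside of a set of area $\delta$.
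\end{theorem}
\begin{proof}
By scaling it suffices to find a metric for some coupling $\kappa$. We choose three large parameters in the order $h,\kappa,R$. Constants may depend on the framed link and the fixed parts of the metric, but never on $R$.

\step{The metric}
Orient the $k$ components of $\mathcal K$ and give them framings $f_i$. Let $q$ be the quadratic form on $\R^k$ whose matrix has the $f_i$ on the diagonal and the linking numbers off it. We choose the framings so that $q(1,\dots,1)=Q$ and
\begin{equation}\label{arith}
n\in\Z^k,\quad\sum|n_i|\leq k,\quad q(n)=Q\qquad\Longrightarrow\qquad|n_i|=1\text{ for all }i.
\end{equation}
This is possible because the first condition fixes only $\sum f_i$. Each of the finitely many $n$ with unequal $|n_i|$ then excludes a proper affine subspace of the remaining framings, and $q(0)\neq Q$.

Remove a unit disc from the round $2$-sphere of radius $R$. Attach to the hole a transition annulus, whose metric converges smoothly as $R\to\infty$, and then a flat {\it neck} $[0,h]\times\R/\Z$. This gives a disc $\Sigma$, and we call the complement of the neck its {\it cap}. Identify disjoint neighborhoods $N_i$ of the components of $\mathcal K$ with $\Sigma\times\R/\Z$ according to the framings. Give them the metric $g_\Sigma+\varrho^2dz^2$, where $\varrho=1$ on the round part, $\varrho=2$ on the neck and $1\leq\varrho\leq2$ in between. Extend it to $S^3$ independently of $R$. For fixed $h$ these metrics have bounded geometry.

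Map $\Sigma$ to $S^2$ by the homothety, cut off to a constant near the hole. Use this map in each $N_i$, independently of $z$, and extend it by the constant. The result has Hopf invariant $q(1,\dots,1)=Q$, so
\begin{equation}\label{upper}
\min_{H=Q}E_\kappa\leq8\pi k+C\kappa^2R^{-2}.
\end{equation}
In the next two steps $\psi$ is any map with $E_\kappa(\psi)\leq8\pi k+1$, and $\omega=\psi^*\Omega$. Then $\|\omega\|_{L^1}\leq C$, $\|\omega\|_{L^2}\leq C/\kappa$ and $\|\omega\|_{L^{4/3}}\leq C\kappa^{-1/2}$.

\step{Quantization of flux}
Let $\chi=1$ on the cap, and let $\chi(t)$ decrease to $0$ along the neck with $|\chi'|\leq2/h$, vanishing near $t=h$. Let $\Phi_i(t,z)$ be the integral of $\omega$ over the disc in $\Sigma\times\{z\}\subset N_i$ bounded by the circle at level $t$. Define $m_i$ by
$$
4\pi m_i=\int_{N_i}\chi\,dz\wedge\omega=\iint|\chi'|\,\Phi_i\,dt\,dz,
$$
and let $n_i$ be a nearest integer to $m_i$. Since $\omega$ is closed, $\|\nabla\Phi_i\|_{L^2}\leq C\|\omega\|_{L^2}$. By the isoperimetric inequality on $S^2$, $\dist(\Phi_i,4\pi\Z)$ is at most a constant times the Dirichlet energy of $\psi$ on the boundary circle. For Sobolev maps this holds for a.e.\ $(t,z)$ by approximation. Considering whether or not $|\Phi_i-4\pi m_i|\leq\pi$, we find
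$$
|\Phi_i-4\pi n_i|\leq3\dist(\Phi_i,4\pi\Z)+|\Phi_i-4\pi m_i|^2.
$$
Integrate against $|\chi'|$ and use the Poincar\'e inequality to get
\begin{equation}\label{quant}
\sum_i|m_i-n_i|\leq\frac Ch\int_{\rm necks}|d\psi|^2dm+C_h\|\omega\|_{L^2}^2.
\end{equation}
Let $\theta=\pm\chi\,dz$ in $N_i$, with the sign of $n_i$ (plus if $n_i=0$), and $\theta=0$ elsewhere. Then $|\theta|\leq1$ and $\int|d\psi|^2=\int T_\theta+8\pi\sum\pm m_i$. On the necks $|\theta|\leq1/2$, so $|d\psi|^2\leq2T_\theta$ there. For large $h$ and then large $\kappa$ the errors in \eqref{quant} are absorbed:
\begin{equation}\label{lower}
E_\kappa(\psi)\geq8\pi\sum|n_i|+\frac12\int T_\theta\,dm+\frac{\kappa^2}2\|\omega\|^2_{L^2}.
\end{equation}
In particular $\sum|n_i|\leq k$. By \eqref{quant} we can also arrange that $|m_i-n_i|$ and $|q(m)-q(n)|$ are less than $1/4$.

\step{The Hopf invariant}
The average of $\omega$ over $z$ in $N_i$ is closed, so it has the form $b_i+dp_i\wedge dz$ with a $2$-form $b_i$ and a function $p_i$ on $\Sigma$. By the homotopy formula $\omega$ differs from its average by $dA_i$, where $\|A_i\|_{L^2}\leq C\|\omega\|_{L^2}$. After subtracting a constant we have $\|p_i\|_{L^4}\leq C_h\|\omega\|_{L^{4/3}}$. Indeed, this Sobolev inequality is scale invariant on the sphere, and $\Sigma$ differs from the sphere by a piece of fixed size. Write
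$$
\omega=dA+\omega_0+\omega_1,\qquad A=\sum\chi\,(A_i+p_i\,dz),\qquad\omega_0=\sum\chi\,b_i.
$$
The form $\omega_0$ is closed. It is a superposition of $z$-circles with total weight $4\pi m_i$ in $N_i$, so $\langle\!\langle\omega_0,\omega_0\rangle\!\rangle=(4\pi)^2q(m)$. The form $\omega_1$ is closed, vanishes over the caps, and $\|\omega_1\|_{L^2}\leq C_h\kappa^{-1/2}$.

On the support of $\omega_1$ the metric does not depend on $R$. Working in a fixed metric, we find a primitive of $\omega_1$ that is $O(\kappa^{-1/2})$ in $L^2$ outside of the caps. Over each cap this primitive is closed, with period $O(\kappa^{-1/2})$ along the $z$-circles. Hence $\langle\!\langle\omega_1,\omega_1\rangle\!\rangle$ and $\langle\!\langle\omega_1,\omega_0\rangle\!\rangle$ are $O(\kappa^{-1/2})$. The remaining term of $\langle\!\langle\omega,\omega\rangle\!\rangle$ is $\int A\wedge(\omega+\omega_0+\omega_1)$, which obeys the same bound by H\"older's inequality. Thus $|H(\psi)-q(m)|\leq C_h\kappa^{-1/2}$, and for large $\kappa$ integrality gives
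\begin{equation}\label{hopf}
H(\psi)=q(n).
\end{equation}

\step{Smoothness}
Now fix $h$ and $\kappa$, allow constants to depend on them, and let $\psi$ be a minimizer with $H(\psi)=Q$. For large $R$ the preceding steps apply to it by \eqref{upper}. From \eqref{arith} and \eqref{hopf} all $n_i=\pm1$. Comparing \eqref{upper} with \eqref{lower} we get
$$
\int T_\theta\,dm+\|\omega\|_{L^2}^2\leq CR^{-2}.
$$
Since $|d\psi|^2\leq T_\theta+2|B|$, Lemma~\ref{L:replace} applies with $\eta=CR^{-1/2}$. Let $v$ be the replacement and $w=\psi-v$, so that $\|w\|_{L^2}\leq C$ by \eqref{garding}. Extend $\Omega$ to $\R^3$ as the contraction of the volume form with the position vector. The homotopy formula along $v+\sigma w$ gives
$$
\psi^*\Omega-v^*\Omega=3\int_0^1w\cdot J(v+\sigma w)\,d\sigma+d\vartheta,\qquad|\vartheta|\leq C(|d\psi|+|dv|).
$$
Here $|J(v+\sigma w)|\leq C(|B_\psi|+|d\psi||dv|+|dv|^2)$, which is $O(\eta)$ in $L^2$. The form $\vartheta$ is $O(\eta)$ in $L^1$ on the necks. Pairing with $\chi\,dz$ shows that the numbers $m_i$ of $\psi$ and $v$ differ by $O(\eta)$. As $E_\kappa(v)\leq E_\kappa(\psi)$, the preceding steps apply to $v$ as well. So the two maps have the same $n$, and $H(v)=Q$ by \eqref{hopf}. By minimality and Lemma~\ref{L:replace}, $\psi=v$ is smooth with uniformly bounded derivatives, and $|d\psi|\leq C\eta$.

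\step{The core}
The volume is $O(R^2)$, so Lemma~\ref{L:sard} with $\sigma=1/4$ gives $|\psi(\{\theta(B)\leq0\})|\leq C/R$. The fiber over any other value is a union of closed braids in the $N_i$. The number of strands in $N_i$ is, up to sign, the degree of $\psi$ on a slice $\Sigma\times\{z\}$ at that value. The boundary of the slice is mapped into a disc of radius $O(\eta)$, and off this disc the degree is constant. Since $|d\psi|\leq C\eta$, for large $R$ this constant is the integer nearest to $\Phi_i(h,z)/4\pi=m_i+O(\eta^2)$, namely $n_i=\pm1$. So outside of a set of values of area $O(1/R)$ the fiber has exactly one strand in each $N_i$, and it is isotopic to $\mathcal K$.
\end{proof}

\section*{Open problems}

The solitons of Theorem~\ref{T:smooth}(ii) need not be absolute minimizers in their homotopy classes. Twisting a tube appears to cost energy of order $\ve|\log\ve|^{1/2}$, while a separate Hopfion of size $\ve$ changes the class at a cost of order $\ve$. We therefore expect absolute minimizers in most classes to contain small copies of Hopfions on $\R^3$. For those the two terms of the energy are comparable and our argument does not apply. Their regularity is the main remaining part of the smoothness conjecture.

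The exponent $0.999$ is far from optimal. The test maps suggest that around a geodesic of multiplicity one in a negatively curved manifold the true width is of order $\ve^{1/2}|\log\ve|^{-1/4}$. A sharp expansion of the energy should determine the preferred framing, and at higher multiplicities the braid. Theorem~\ref{T:link} also leaves open which links occur for the flat or the round metric.

Finally, one would like to treat the homogeneous targets of \cite{K}. The proof of Lemma~\ref{L:replace} uses mainly convexity of the Skyrme term in the minors, and we expect it to carry over. What has to be found is a substitute for the fibers in Section~\ref{S2}. For Hermitian symmetric spaces preimages of hyperplane sections are the natural candidates.

\end{document}
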